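\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}\newcommand{\Sp}{\mathcal{S}}
\newcommand{\LTop}{\mathcal{LT}\mathrm{op}}\newcommand{\RTop}{\mathcal{RT}\mathrm{op}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Str}{Str}\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
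\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An Adjoint Functor Theorem for Structured Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction: Localization at a Prime}

A commutative ring $A$ usually has no universal map to a local ring. Suppose, however, that we have already chosen a homomorphism $\alpha: A\to R$ to a local ring. Among the factorizations $A\to P\to R$ in which $P\to R$ is a local homomorphism of local rings there is an initial one: take $P=A_{\mathfrak p}$, where $\mathfrak p$ is the inverse image of the maximal ideal. So the forgetful functor from local rings and local homomorphisms to rings acquires a left adjoint after slicing over any $R$. The Zariski spectrum assembles these partial adjoints into a single adjoint, at the cost of changing the underlying topos.

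Lurie proved a broad generalization of this construction \cite[Theorem 2.1.1]{DAGV}. For every transformation of geometries $\G\to\G'$, the restriction functor $\LTop(\G')\to\LTop(\G)$ between $\infty$-categories of structured $\infty$-topoi has a left adjoint, the \emph{relative spectrum}. The restriction functor itself exists in much greater generality. It is defined for every geometric morphism $f^*:\K\to\K'$ between $\infty$-topoi with geometric structure which preserves local morphisms. Lurie asks what distinguishes the morphisms that come from transformations of geometries, and offers the existence of the relative spectrum as one such feature \cite[Remark 1.4.16]{DAGV}.

We determine exactly when the relative spectrum exists. The property of local rings described above turns out to be both necessary and sufficient.

\begin{main}
Let $f^*:\K\to\K'$ be a geometric morphism between arbitrary $\infty$-topoi with geometric structure, compatible with those structures. The restriction functor $F:\LTop(\K')\to\LTop(\K)$ has a left adjoint if and only if, for every $\infty$-topos $\X$ and every $\K'$-structure $\OO'$ on $\X$, the functor
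$$\Str^{\loc}_{\K'}(\X)_{/\OO'}\to\Str^{\loc}_{\K}(\X)_{/F\OO'}$$
has a left adjoint. If $\K'$ is the classifying $\infty$-topos of a geometry, this holds if and only if $\Str^{\loc}_{\K'}(\X)\to\Str^{\loc}_{\K}(\X)$ preserves wide pullbacks for every $\X$.
\end{main}

The condition concerns one $\infty$-topos at a time. To glue the partial adjoints one needs them to commute with inverse image functors, and one would expect to have to assume this. The central point of the paper is that it is automatic.

\subsection*{Overview}

We prove the first half of the Main Theorem in \S\ref{s1}. The compatibility with inverse images comes from a kind of zero-one law for a large power of a classifying $\infty$-topos (Proposition \ref{zeroone}).

In \S\ref{s2} we specialize to geometries. We prove the second half of the Main Theorem and then describe the morphisms $f^*:\Shv(\G)\to\Shv(\G')$ which have a relative spectrum:
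\begin{itemize}
\item[$(a)$] They are the ones carrying each affine object to an object which is \'etale locally a retract of a $\G'$-scheme locally of finite presentation (Corollary \ref{geomcrit}). Lurie's theorem is the case where affine objects go to affine objects.
\item[$(b)$] If $\G'$ is subcanonical and its admissible morphisms are $n$-truncated, the retracts in $(a)$ are unnecessary (Theorem \ref{retracts}). This covers classical and derived algebraic geometry, for both the Zariski and \'etale topologies.
\item[$(c)$] If $\G$ and $\G'$ are $n$-truncated, they are exactly the morphisms induced by transformations of geometries, up to Morita equivalence (Theorem \ref{morita}). In this range Lurie's theorem has an exact converse.
\end{itemize}
In \S\ref{s3} we show that a relative spectrum need not exist, that our criterion cannot be tested on points, and that $(b)$ and $(c)$ both fail without their truncation hypotheses.

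Spectra of ringed topoi go back to Hakim \cite{Hakim}. General existence theorems for ordinary topoi are due to Cole \cite{Cole} and Coste \cite{Coste}; see also \cite{Anel,Osmond3}, and \cite{Aratake,JPV} for topological spaces. Like Cole and Lurie, we obtain the spectrum from finite limits of classifying topoi. Lurie later reworked geometries as fractured $\infty$-topoi \cite[Chapters 20--21]{SAG}, and Carchedi studied schemes in this setting through their functors of points \cite{Carchedi}.

The idea that spectra come from functors having adjoints on slices is due to Diers \cite{Diers}, who builds a point-set spectrum under an additional finiteness condition; see also \cite{Taylor,Osmond1}. The closest work is Osmond's. He shows that an ordinary geometry yields such a functor in every topos \cite[Theorem 1.2.13]{Osmond3}, and that an abstract spectral duality yields one over the point \cite[\S 3]{Osmond2}. The Beck--Chevalley property in \cite[\S 1]{Osmond1} concerns a change of slice within one category, whereas ours concerns a change of topos. We know of no earlier necessary and sufficient condition for the existence of the relative spectrum.

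\subsection*{Notation and Terminology}

We indicate references to \cite{HTT}, \cite{DAGV} and \cite{HA} by the letters T, V and A. We do not use Theorem V.2.1.1.

The morphisms of $\LTop$ are the functors between $\infty$-topoi which preserve small colimits and finite limits. They form $\infty$-categories $\Fun^*(\X,\Y)$, and $\RTop=\LTop^{op}$. An \emph{$\X$-topos} is an object of $\LTop_{\X/}$. For $\X$-topoi $\D$ and $\Y$, we write $\Fun^*_\X(\D,\Y)$ for the homotopy fiber of $\Fun^*(\D,\Y)\to\Fun^*(\X,\Y)$ over the structure functor. A \emph{cover} of an object $Z$ is a family $\{V_i\to Z\}$ such that $\coprod V_i\to Z$ is an effective epimorphism. A \emph{wide pullback} is a small product in a slice.

A \emph{geometric structure} on $\K$ (V.1.4.3) is a factorization system on $\Str_\K(\X)=\Fun^*(\K,\X)$ for each $\X$, with both classes preserved by composition with morphisms of $\LTop$. The morphisms in the right class are called \emph{local}, and form the subcategory $\Str^{\loc}_\K(\X)$. If $v$ is local, then $u$ is local if and only if $vu$ is (T.5.2.8.6). Thus $\Str^{\loc}_\K(\X)_{/\OO}$ is a full subcategory of $\Str_\K(\X)_{/\OO}$. The objects of $\LTop(\K)$ are pairs $(\X,\OO)$, and a morphism $(\X,\OO)\to(\Y,\OO')$ consists of $g^*:\X\to\Y$ and a local morphism $g^*\OO\to\OO'$. The projection to $\LTop$ is a coCartesian fibration with fibers $\Str^{\loc}_\K(\X)$ (V.1.4.11). We call $f^*:\K\to\K'$ \emph{compatible} if $\OO'\mapsto F\OO'=\OO'\circ f^*$ preserves local morphisms. A left adjoint to $F:\LTop(\K')\to\LTop(\K)$ is a \emph{relative spectrum} for $f^*$.

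A \emph{geometry} $\G$ (V.1.2.5) is an essentially small, idempotent complete $\infty$-category with finite limits, together with a class of admissible morphisms and a topology generated by admissible covers. A $\G$-structure is a left exact functor $\OO:\G\to\X$ taking admissible covers to covers. A morphism of $\G$-structures is local if its naturality squares at admissible morphisms are pullbacks. This defines a geometric structure on $\Shv(\G)$ with $\LTop(\Shv(\G))\simeq\LTop(\G)$ (V.1.3.1, V.1.4.2, V.1.4.12). We may therefore write $\OO(Z)$ for $Z\in\Shv(\G)$. We denote the sheafified Yoneda embedding by $h:\G\to\Shv(\G)$, and call the objects $h(U)$ \emph{affine}.

Finally, $\K_0=\Fun(\Sp^{\mathrm{fin}},\Sp)$ is the free $\infty$-topos on an object $\mathbf A$. It classifies the discrete geometry $\G_0$ opposite to compact spaces. We have $\Str_{\K_0}(\X)\simeq\X$, and every morphism is local. Hence each object of $\K'$ determines a compatible morphism $\K_0\to\K'$.

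\section{Existence of Spectra}\label{s1}

Throughout this section we fix a compatible morphism $f^*:\K\to\K'$.

\subsection{The Criterion}

\begin{theorem}\label{crit}
The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] The functor $F:\LTop(\K')\to\LTop(\K)$ has a left adjoint.
\item[$(2)$] For every $(\X,\OO')\in\LTop(\K')$, the functor $\Str^{\loc}_{\K'}(\X)_{/\OO'}\to\Str^{\loc}_{\K}(\X)_{/F\OO'}$ has a left adjoint.
\end{itemize}
When they hold, the left adjoints in $(2)$ commute with all inverse image functors.
\end{theorem}

The proof will be given in \S\ref{construct}. We first translate $(2)$ into a statement about classifying $\infty$-topoi.

\begin{notation}
For a local morphism $\alpha:\OO\to F\OO'$ on $\X$, let $\Fact(\alpha)$ be the $\infty$-category of pairs consisting of a local morphism $\PP\to\OO'$ of $\K'$-structures and a morphism $\OO\to F\PP$ over $F\OO'$. Condition $(2)$ says that every $\Fact(\alpha)$ has an initial object.
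\end{notation}

\begin{lemma}\label{classify}
Let $\X$ be an $\infty$-topos. Let $g^*:\X\to\Y$ denote a variable $\X$-topos.
\begin{itemize}
\item[$(a)$] For a morphism $u$ of $\Str_\K(\X)$ or $\Str_{\K'}(\X)$, there is an $\X$-topos $\X[u^{-1}]$ such that $\Fun^*(\X[u^{-1}],\Y)$ is the full subcategory of $\Fun^*(\X,\Y)$ spanned by the functors inverting $u$.
\item[$(b)$] For $\OO\in\Str_\K(\X)$, there is an $\X$-topos $\C$ corepresenting the space of pairs $(\OO',\alpha)$, where $\OO'\in\Str_{\K'}(\Y)$ and $\alpha:g^*\OO\to F\OO'$ is local.
\item[$(c)$] For a local morphism $\alpha:\OO\to F\OO'$ on $\X$, there is an $\X$-topos $\D$ with natural equivalences $\Fun^*_\X(\D,\Y)\simeq\Fact(g^*\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \S T.6.3.4, $\LTop$ has small colimits, and for each finite simplicial set $J$ there is an $\infty$-topos $\K^J$ classifying $\Fun(J,\Str_\K(\Y))$. The functor $\Fun^*(-,\Y)$ takes colimits to limits of $\infty$-categories, because $\Fun(\Delta^n,\Fun^*(-,\Y))\simeq\Fun^*(-,\Fun(\Delta^n,\Y))$.

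For $(a)$, take the pushout of $\X\leftarrow\K^{\Delta^1}\to\K$, or its analogue for $\K'$. By inverting the left factor of the universal morphism over $\K^{\Delta^1}$, we also obtain an $\infty$-topos classifying the full subcategory $\Fun^{\loc}(\Delta^1,\Str_\K(\Y))$ spanned by the local morphisms (compare V.1.4.19). Now consider the homotopy fiber products
\begin{gather*}
\Fun^*(\X,\Y)\times_{\Str_\K(\Y)}\Fun^{\loc}(\Delta^1,\Str_\K(\Y))\times_{\Str_\K(\Y)}\Str_{\K'}(\Y),\\
\bigl(\Fun^*(\X,\Y)\times_{\Str_{\K'}(\Y)}\Fun^{\loc}(\Delta^1,\Str_{\K'}(\Y))\bigr)\times_{\Fun(\Lambda^2_2,\Str_\K(\Y))}\Fun(\Delta^2,\Str_\K(\Y)).
\end{gather*}
In the second, the bracket parametrizes $g^*$ together with a local morphism $\beta:\PP\to g^*\OO'$, and this is sent to the horn $(F\beta,g^*\alpha)$. Every functor involved is composition with a morphism between classifying $\infty$-topoi. So both fiber products are classified by iterated pushouts in $\LTop$. Taking fibers over $g^*$ gives $(b)$ and $(c)$.
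\end{proof}

\subsection{A Zero-One Law}

The conclusion of the next result says that $\D$ is local over $\X$ in the sense of Johnstone and Moerdijk \cite{JM}. Its proof rests on the fact that a section of a sheaf on a large power of $\D$ depends on only a small proportion of the coordinates.

\begin{proposition}\label{zeroone}
Let $\pi^*:\X\to\D$ be a fully faithful morphism of $\LTop$. Suppose that $\Fun^*_\X(\D,\Y)$ has an initial object for every $\X$-topos $g^*:\X\to\Y$, and let $i^*$ be the initial object of $\Fun^*_\X(\D,\X)$. Then $g^*i^*$ is initial in $\Fun^*_\X(\D,\Y)$ for every $\Y$.
\end{proposition}

\begin{proof}
For $U\in\X$ and $A\in\D$, the equivalence $i^*\pi^*\simeq\id$ gives a map
$$\rho:\Map_\D(\pi^*U,A)\to\Map_\X(U,i^*A).$$

\emph{Step 1: $\rho$ is surjective on $\pi_0$.} Fix $s:U\to i^*A$, and choose a regular cardinal $\lambda$ such that $U$ is $\lambda$-compact. For $\mu\le\lambda$, let $\D_\mu$ be the coproduct in $\LTop_{\X/}$ of copies of $\D$ indexed by the ordinals $\nu<\mu$. Let $p_\nu^*:\D\to\D_\lambda$ and $q_\mu^*:\D_\mu\to\D_\lambda$ be the canonical functors. Let $\epsilon^*:\D_\lambda\to\X$ be given by $i^*$ on each summand.

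Choose an initial object $m^*$ of $\Fun^*_\X(\D,\D_\lambda)$. Since $m^*$ and $i^*$ are initial, we have morphisms
$$a_\nu:m^*\to p_\nu^*\quad(\nu<\lambda),\qquad e:i^*\to\epsilon^*m^*.$$
The $\infty$-topos $\D_\lambda$ is the filtered colimit of the $\D_\mu$ for $\mu<\lambda$. By T.6.3.3.1 it is the limit of the $\infty$-categories $\D_\mu$ along direct image functors. Computing mapping spaces in this limit, we get $W\simeq\colim_{\mu<\lambda}q_\mu^*q_{\mu*}W$ for every $W\in\D_\lambda$. Apply this to $W=m^*A$ and put $W_\mu=q_{\mu*}m^*A$. As $U$ is $\lambda$-compact, there is some $\mu<\lambda$ for which $e_A\circ s$ factors as
$$U\xrightarrow{t}\epsilon^*q_\mu^*W_\mu\to\epsilon^*m^*A.$$

The summand with index $\mu$ does not occur in $\D_\mu$. Define $\sigma^*:\D_\lambda\to\D$ to be the identity on that summand and $\pi^*i^*$ on all the others. Comparing summands, we obtain equivalences of functors under $\X$
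$$\phi:\pi^*\epsilon^*q_\mu^*\simeq\sigma^*q_\mu^*,\qquad\psi:\epsilon^*\simeq i^*\sigma^*.$$
The object $\epsilon^*q_\mu^*$ is initial in $\Fun^*_\X(\D_\mu,\X)\simeq\prod_{\nu<\mu}\Fun^*_\X(\D,\X)$. Therefore $i^*\phi$ and $\psi q_\mu^*$ are homotopic. Let $\tilde s$ be the composite
$$\pi^*U\xrightarrow{\pi^*t}\pi^*\epsilon^*q_\mu^*W_\mu\xrightarrow{\phi}\sigma^*q_\mu^*W_\mu\to\sigma^*m^*A\xrightarrow{\sigma^*a_\mu}\sigma^*p_\mu^*A\simeq A.$$
Apply $i^*$, replace $i^*\phi$ by $\psi q^*_\mu$, and use the naturality of $\psi$. We find that $\rho(\tilde s)$ is homotopic to
$$U\xrightarrow{s}i^*A\xrightarrow{e}\epsilon^*m^*A\xrightarrow{\psi}i^*\sigma^*m^*A\xrightarrow{i^*\sigma^*a_\mu}i^*A.$$
The last three arrows compose to the value at $A$ of an endomorphism of the initial object $i^*\in\Fun^*_\X(\D,\X)$. Hence $\rho(\tilde s)\simeq s$.

\emph{Step 2: $\rho$ is an equivalence.} This is the usual argument from the adjoint functor theorem (see \cite{NRS}). Fix $U$. The $\infty$-category of pairs $c=(A,s:U\to i^*A)$ has finite limits. It contains $c_0=(\pi^*U,\id)$, and the fiber of $\rho$ over $s$ is $\Map(c_0,c)$. This space is nonempty by Step 1. It is contractible for $c=c_0$, because $\pi^*$ is fully faithful.

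A map from a sphere $S$ to $\Map(c_0,c)$ is a morphism $c_0\to c^S$. There is a morphism from $c_0$ to $c_0\times_{c^S}c$, and it is necessarily a section of the projection to $c_0$. So $c_0\to c^S$ factors through the diagonal $c\to c^S$, and the given map is nullhomotopic. Thus $\Map(c_0,c)$ is contractible.

\emph{Step 3.} We have shown that $\id\simeq i^*\pi^*$ is the unit of an adjunction with $\pi^*$ left adjoint to $i^*$. Consequently, for every $x^*\in\Fun^*_\X(\D,\Y)$, restriction along $\pi^*$ is an equivalence
$$\Map_{\Fun(\D,\Y)}(g^*i^*,x^*)\to\Map_{\Fun(\X,\Y)}(g^*,x^*\pi^*).$$
The mapping space from $g^*i^*$ to $x^*$ in $\Fun^*_\X(\D,\Y)$ is a fiber of this map, so it is contractible.
\end{proof}

\begin{corollary}\label{BC}
Assume condition $(2)$ of Theorem \ref{crit}. For every local morphism $\alpha:\OO\to F\OO'$ on $\X$ and every $g^*:\X\to\Y$, the functor $\Fact(\alpha)\to\Fact(g^*\alpha)$ preserves initial objects.
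\end{corollary}

\begin{proof}
Let $\pi^*:\X\to\D$ be as in Lemma \ref{classify}$(c)$. By Proposition \ref{zeroone}, it is enough to show that $\pi^*$ is fully faithful. The factorization with $\PP=\OO'$ is final and remains so after any inverse image. It corresponds to a final object $t^*\in\Fun^*_\X(\D,\X)$ such that $\pi^*t^*$ is final in $\Fun^*_\X(\D,\D)$. We obtain a morphism $\eta:\id\to\pi^*t^*$. The transformation $\eta\pi^*$ is the identity because $\eta$ lies under $\X$, and $t^*\eta$ is the identity because $t^*$ is final. So $t^*$ is left adjoint to $\pi^*$, with invertible counit.
\end{proof}

\subsection{Construction of the Spectrum}\label{construct}

\begin{proof}[Proof of Theorem \ref{crit}]
For $(\X,\OO)\in\LTop(\K)$, put
$$\E=\LTop(\K')\times_{\LTop(\K)}\LTop(\K)_{(\X,\OO)/}.$$
Condition $(1)$ says that each such $\E$ has an initial object. Since $F$ preserves coCartesian morphisms, $\E\to\LTop_{\X/}$ is a coCartesian fibration. Its fiber $\E_\Y$ over $g^*:\X\to\Y$ consists of pairs $\xi=(\OO',\alpha)$ with $\alpha:g^*\OO\to F\OO'$ local. Moreover $(\E_\Y)_{/\xi}\simeq\Fact(\alpha)$.

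Assume $(1)$. Then $\E_{/(\Y,\xi)}$ has an initial object. CoCartesian transport gives a left adjoint to the inclusion $(\E_\Y)_{/\xi}\to\E_{/(\Y,\xi)}$, so $\Fact(\alpha)$ has an initial object too. Taking $g^*=\id$ proves $(2)$.

Assume $(2)$. Call $\xi\in\E_\Y$ \emph{minimal} if $\id_\xi$ is initial in $(\E_\Y)_{/\xi}$. We claim:
\begin{itemize}
\item[$(*)$] A morphism $\xi_0\to\xi$ is an initial object of $(\E_\Y)_{/\xi}$ if and only if $\xi_0$ is minimal.
\end{itemize}
To see this, let $\xi_1\to\xi$ be initial. The unique morphism $v:\xi_1\to\xi_0$ over $\xi$ is initial in $((\E_\Y)_{/\xi})_{/\xi_0}\simeq(\E_\Y)_{/\xi_0}$. So both sides of $(*)$ say that $v$ is an equivalence.

It follows that the minimal objects span an $\infty$-groupoid $\E_\Y^{\min}\subseteq\E_\Y$. It also follows that $\E_\Y^{\min}\times_{\E_\Y}(\E_\Y)_{/\xi}$ is contractible for every $\xi$.

Let $\C$ be the $\X$-topos of Lemma \ref{classify}$(b)$, with universal object $\xi_\C\in\E_\C$. Let $u:\xi_0\to\xi_\C$ be initial in $(\E_\C)_{/\xi_\C}$, and let $\T=\C[u^{-1}]$ be obtained by inverting the underlying morphism of $\K'$-structures. By Corollary \ref{BC}, the image of $u$ under any $\C\to\Y$ is again initial in its slice. That image is therefore invertible exactly when the image of $\xi_\C$ is minimal. Thus $\Map_{\X/}(\T,\Y)\simeq\E_\Y^{\min}$. Let $\xi_\T$ be the image of $\xi_\C$ in $\E_\T$. Since $\E\to\LTop_{\X/}$ is a coCartesian fibration,
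$$\Map_\E\bigl((\T,\xi_\T),(\Y,\xi)\bigr)\simeq\E_\Y^{\min}\times_{\E_\Y}(\E_\Y)_{/\xi}\simeq *.$$
Hence $(\T,\xi_\T)$ is initial, which proves $(1)$. The last assertion is Corollary \ref{BC}.
\end{proof}

\section{Geometries}\label{s2}

For a geometry, the slices appearing in Theorem \ref{crit} are presentable, so the criterion becomes a condition on limits. We explain this in \S\ref{wide}. The rest of the section works out what the condition means geometrically.

\subsection{Wide Pullbacks}\label{wide}

\begin{theorem}\label{aft}
Let $\G'$ be a geometry, let $\K'=\Shv(\G')$, and let $f^*:\K\to\K'$ be compatible. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] The functor $F:\LTop(\K')\to\LTop(\K)$ has a left adjoint.
\item[$(2)$] The functor $F$ preserves all small limits which exist in $\LTop(\K')$.
\item[$(3)$] For each $\X$, the functor $\Str^{\loc}_{\K'}(\X)\to\Str^{\loc}_{\K}(\X)$ preserves wide pullbacks.
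\end{itemize}
\end{theorem}

We need the following standard observation.

\begin{lemma}\label{pres}
For a $\G$-structure $\OO$ on $\X$, the $\infty$-category $\Str^{\loc}_\G(\X)_{/\OO}$ is presentable and is closed under small limits in $\Fun(\G,\X)_{/\OO}$. In particular, $\Str^{\loc}_\G(\X)$ has wide pullbacks, computed objectwise on $\G$.
\end{lemma}

\begin{proof}
Suppose that $\PP$ is left exact and that the naturality squares of $\PP\to\OO$ at admissible morphisms are pullbacks. Then $\PP$ is a $\G$-structure, because covers are stable under pullback. Testing against a small set of generators of $\X$, these two conditions say that $\PP\to\OO$ is $S$-local for a small set $S$ of morphisms of $\Fun(\G,\X)_{/\OO}$. Now apply T.5.5.4.15.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aft}]
Clearly $(1)$ implies $(2)$. In $\LTop(\K)$, the fiber of $\Map((\Y,\PP),(\X,\OO))$ over $g^*:\Y\to\X$ is the space of local morphisms $g^*\PP\to\OO$. Hence a cone in $\Str^{\loc}_\K(\X)$ on a weakly contractible diagram is a limit there if and only if it is a limit in $\LTop(\K)$. The same holds for $\K'$, so $(2)$ implies $(3)$.

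Assume $(3)$, and let $\alpha:\OO\to F\OO'$ be local. The slice functor of Theorem \ref{crit} preserves products and pullbacks, hence all small limits. So the functor
$$\Str^{\loc}_{\K'}(\X)_{/\OO'}\to\Sp,\qquad\PP\mapsto\Map_{/F\OO'}(\OO,F\PP)$$
preserves small limits. It is also accessible: filtered colimits of structures are computed objectwise (V.1.5.1), so $F$ preserves them, and $\Str_\K(\X)$ is accessible (T.6.3.1.13). By Lemma \ref{pres} and T.5.5.2.7 it is corepresentable. This means that $\Fact(\alpha)$ has an initial object, and Theorem \ref{crit} gives $(1)$.
\end{proof}

\subsection{A Representability Theorem}

Fix a geometry $\G$ and put $\K=\Shv(\G)$.

\begin{definition}
A morphism $V\to Z$ of $\K$ is \emph{\'etale} if $\OO(V)\to\OO(Z)\times_{\OO'(Z)}\OO'(V)$ is an equivalence for every local morphism $\OO\to\OO'$ on every $\infty$-topos. An object $Z$ is \emph{schematic} if it has an \'etale cover by affine objects. We say that $Z$ \emph{has a spectrum} if the functor
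$$H_Z(\X,\OO)=\Map_\X(1,\OO(Z))$$
on $\LTop(\G)$ is corepresentable. We then write $\Spec Z=(\X_Z,\OO_Z)$ for the corepresenting object.
\end{definition}

The functor $h$ takes admissible morphisms to \'etale morphisms. \'Etale morphisms are stable under pullback and retracts. If $v$ is \'etale, then $u$ is \'etale if and only if $vu$ is.

\begin{theorem}\label{rep}
For $Z\in\Shv(\G)$, the following conditions are equivalent:
\begin{itemize}
\item[$(a)$] The object $Z$ has a spectrum.
\item[$(b)$] For each $\X$, the functor $\Str^{\loc}_\G(\X)\to\X$ given by $\OO\mapsto\OO(Z)$ preserves wide pullbacks.
\item[$(c)$] The object $Z$ has an \'etale cover by retracts of schematic objects.
\end{itemize}
Moreover, $Z$ is schematic if and only if it has a spectrum which is a $\G$-scheme locally of finite presentation in the sense of V.2.3.9.
\end{theorem}

\begin{corollary}\label{geomcrit}
A compatible morphism $f^*:\Shv(\G)\to\Shv(\G')$ has a relative spectrum if and only if, for each $U\in\G$, the object $f^*h(U)$ has an \'etale cover by retracts of schematic objects.
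\end{corollary}

\begin{proof}
By Lemma \ref{pres}, condition $(3)$ of Theorem \ref{aft} says that every $f^*h(U)$ satisfies condition $(b)$ of Theorem \ref{rep}.
\end{proof}

The proof of Theorem \ref{rep} requires a comparison between $\X_Z$ and $\K_{/Z}$.

\begin{lemma}\label{petit}
Suppose that $Z$ has a spectrum. Then there are morphisms $r^*:\X_Z\to\K_{/Z}$ and $c^*:\K_{/Z}\to\X_Z$ in $\LTop$ with the following properties:
\begin{itemize}
\item[$(i)$] We have $c^*r^*\simeq\id$. There is a natural map $r^*c^*V\to V$, which is an equivalence when $V\to Z$ is \'etale.
\item[$(ii)$] For every $W\in\X_Z$, the morphism $r^*W\to Z$ is \'etale.
\item[$(iii)$] If $V\to Z$ is \'etale, then $V$ has a spectrum, namely the restriction of $\Spec Z$ to $(\X_Z)_{/c^*V}$.
\end{itemize}
In particular, every cover $\{E_i\to Z\}$ is refined by the \'etale cover $\{r^*c^*E_i\to Z\}$.
\end{lemma}

\begin{proof}
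Consider triples $(\Y,\OO,y)$ with $y\in H_Z(\Y,\OO)$. By hypothesis there is an initial triple $(\X_Z,\OO_Z,z)$. Let $g_y^*:\X_Z\to\Y$ underlie the unique morphism from it to $(\Y,\OO,y)$. Define $c_y^*:\K_{/Z}\to\Y$ by $c_y^*V=\OO(V)\times_{\OO(Z)}1$.

There is a tautological triple on $\K_{/Z}$, given by the structure $Z\times-$ and the diagonal of $Z$. Let $r^*$ be the functor $g^*_y$ for this triple, and put $c^*=c_z^*$. The functor $c_y^*$ underlies a morphism from the tautological triple to $(\Y,\OO,y)$. Therefore
$$g_y^*\simeq c_y^*r^*$$
for every triple, and in particular $c^*r^*\simeq\id$. The local morphism $r^*\OO_Z\to Z\times-$ induces the map $r^*c^*V\to V$. This proves $(i)$.

For $(ii)$, let $\OO\to\OO'$ be local on $\Y$. After replacing $\Y$ by $\Y_{/\OO(Z)}$, it is enough to show that $c_y^*r^*W\to c_{y'}^*r^*W$ is an equivalence whenever $y$ is a section of $\OO(Z)$ with image $y'$. View $\OO\to\OO'$ as a single $\G$-structure $\widetilde\OO$ on $\Fun(\Delta^1,\Y)$, with section $\tilde y=(y,y')$. The arrow in question is the object $c_{\tilde y}^*r^*W\simeq g_{\tilde y}^*W$. Let $\delta^*:\Y\to\Fun(\Delta^1,\Y)$ be the diagonal. The evident morphism $\delta^*\OO\to\widetilde\OO$ is local and takes $y$ to $\tilde y$. Thus $g^*_{\tilde y}\simeq\delta^*g_y^*$, and the arrow is invertible.

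For $(iii)$, the fiber of $H_V(\Y,\OO)\to H_Z(\Y,\OO)$ over $y$ is the space of sections of $c_y^*V$. Since $V\to Z$ is \'etale, $c_y^*V\simeq g_y^*c^*V$. This is the universal property of the slice (V.2.3.4).
\end{proof}

\begin{remark}\label{affine}
By V.2.2.12, each $h(U)$ has a spectrum. Its underlying $\infty$-topos consists of sheaves on the $\infty$-category $\G^{\mathrm{ad}}_{/U}$ of admissible morphisms $U'\to U$, and $c^*h(U')$ is the sheaf associated to $U'$. By Lemma \ref{petit}$(i)$, any object \'etale over $h(U)$ is covered over $h(U)$ by such objects $h(U')$. Consequently, \emph{an object \'etale over a schematic object is schematic}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{rep}]
Assume $(b)$. By Theorem \ref{aft}, the morphism $\K_0\to\K$ determined by $Z$ has a relative spectrum. Its value on $(\Sp,*)$ corepresents $H_Z$, which gives $(a)$.

Assume $(a)$, and choose a cover $\{h(U_i)\to Z\}$. By Lemma \ref{petit} it is refined by an \'etale cover $\{V_i\to Z\}$. Then $V_i$ is a retract of $h(U_i)\times_ZV_i$. The latter is \'etale over $h(U_i)$, hence schematic. This gives $(c)$.

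Condition $(b)$ holds for affine objects by Lemma \ref{pres}, and it is inherited by retracts. To deduce $(b)$ from $(c)$, it remains to see that $(b)$ can be checked on an \'etale cover $\{V_i\to Z\}$. Let $\OO$ be the wide pullback of local morphisms $\OO_j\to\OO'$. The comparison map from $\OO(Z)$ to the wide pullback of the $\OO_j(Z)$ lies over $\OO'(Z)$. Its pullback along $\OO'(V_i)\to\OO'(Z)$ is the comparison map for $V_i$. Since the $\OO'(V_i)$ cover $\OO'(Z)$, the claim follows.

If $Z$ is schematic, then Lemma \ref{petit}$(iii)$ shows that $\Spec Z$ is covered by spectra of objects of $\G$. This is the definition of a $\G$-scheme locally of finite presentation. Conversely, suppose that $\X_Z$ is covered by objects $W_i$ over which $\Spec Z$ restricts to $\Spec h(U_i)$. Then $H_{r^*W_i}\simeq H_{h(U_i)}$. The coCartesian morphisms of $\LTop(\G)$ form the $\infty$-category $\LTop_{\K/}$, on which $H_V$ is corepresented by $\K_{/V}$. As $\K_{/V}$ determines $V$ (\S T.6.3.5), we get $r^*W_i\simeq h(U_i)$. So $Z$ is schematic.
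\end{proof}

\subsection{Retracts of Schemes}

We call $\G$ \emph{subcanonical} if $h$ is fully faithful.

\begin{theorem}\label{retracts}
Let $\G$ be a subcanonical geometry whose admissible morphisms are all $n$-truncated, for some $n\ge0$. Then a retract of a schematic object is schematic. Hence an object of $\Shv(\G)$ is represented by a $\G$-scheme locally of finite presentation if and only if it satisfies condition $(b)$ of Theorem \ref{rep}.
\end{theorem}

\begin{example}
The hypotheses hold with $n=0$ for the Zariski and \'etale geometries of commutative rings and of simplicial commutative rings (\S\S V.2.5, V.2.6, V.4.2, V.4.3).
\end{example}

We first treat the underlying $\infty$-topoi. Recall from \S T.6.4.5 that the $N$-localic $\infty$-topoi are those of the form $\Shv(\C)$, where $\C$ is an $N$-category with finite limits. They are closed under limits in $\RTop$, and spaces of maps into them in $\RTop$ are $N$-truncated. In such an $\infty$-topos every object is covered by representable objects, which are $(N-1)$-truncated and have $N$-localic slices. Say that an $\infty$-topos is \emph{locally $N$-localic} if it has an \'etale cover by $N$-localic $\infty$-topoi. This property passes to slices.

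\begin{lemma}\label{localic}
A retract in $\RTop$ of a locally $N$-localic $\infty$-topos is locally $N$-localic.
\end{lemma}

\begin{proof}
We work in $\RTop$. For a finite complex $T$, write $\X^T$ for the limit of the constant $T$-indexed diagram. \'Etale geometric morphisms are stable under composition, pullback and formation of diagonals (\S T.6.3.5), hence under finite limits.

Let $\mathcal L$ be the class of locally $N$-localic $\infty$-topoi. It is closed under finite limits. Indeed, $\Y_1\times_{\Y_0}\Y_2$ has an \'etale cover by fiber products $\Y_1'\times_{\Y_0'}\Y_2'$, where $\Y_0'$ is an $N$-localic chart of $\Y_0$ and $\Y_j'$ is an $N$-localic chart of $\Y_j\times_{\Y_0}\Y_0'$.

Let $s:\X\to\Y$ and $p:\Y\to\X$ satisfy $ps\simeq\id$, with $\Y\in\mathcal L$. As in Mather's trick \cite{Mather}, the equalizer of $sp$ and $\id_\Y$ agrees with the equalizer of $ps$ and $\id_\X$. The latter is $\X^{S^1}$, so $\X^{S^1}\in\mathcal L$. Writing $S^{m+2}$ as the join of $S^1$ and $S^m$, we get
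$$\X^{S^{m+2}}\simeq\X^{S^1}\times_{(\X^{S^1})^{S^m}}\X^{S^m}.$$
By induction, $\X^{S^m}\in\mathcal L$ for all odd $m$.

Fix an odd $m>N$. For an $N$-localic chart $\Y'\to\Y$, the map $\Y'\simeq\Y'^{S^m}\to\Y^{S^m}$ is \'etale. Being \'etale is local on the source (V.2.3.7), so the diagonal $\Y\to\Y^{S^m}$ is \'etale. The diagonal $\X\to\X^{S^m}$ is a retract of it. So $\X$ is a retract, over $\X^{S^m}$, of an $\infty$-topos \'etale over $\X^{S^m}$. Such $\infty$-topoi span a full subcategory of $\RTop_{/\X^{S^m}}$ equivalent to $\X^{S^m}$ (T.6.3.5.10), which is idempotent complete. Hence $\X$ is \'etale over $\X^{S^m}$ and belongs to $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retracts}]
Let $\A_0$ be the class of morphisms of $\K$ whose pullback to any affine object has affine source. Let $\A_j$ be the class of morphisms whose diagonal is in $\A_{j-1}$. By induction, each $\A_j$ is stable under pullback and composition. Since $h$ is fully faithful and left exact, each $\A_j$ contains all morphisms between affine objects. An $n$-truncated morphism lies in $\A_{n+2}$. We write $R\in\A_j$ if $R\to1$ is in $\A_j$.

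Let $Z\to R\to Z$ exhibit $Z$ as a retract of a schematic object $R$. We will use the following construction twice:
\begin{itemize}
\item[$(\star)$] Let $B\to R$ be \'etale with $B$ affine, and let $P\to Z\times_RB$ be \'etale. Then $P$ is a retract of $B\times_ZP$, which is \'etale over $B$ and therefore schematic. If the $B$ cover $R$ and the $P$ cover each $Z\times_RB$, then the $P$ form an \'etale cover of $Z$.
\end{itemize}

We first prove by induction on $j$ that $Z$ is schematic when $R\in\A_j$. If $j=0$, then $R$ is affine, and so is $Z$ because $\G$ is idempotent complete. Let $j>0$, and apply $(\star)$ with $P=Z\times_RB$. The morphism $B\to R$ factors as $B\to B\times R\to R$, so it lies in $\A_{j-1}$. Pulling back twice, we see that $B\times_ZP\to B$ lies in $\A_{j-1}$, and hence $B\times_ZP\in\A_{j-1}$. By induction each $P$ is schematic, so $Z$ is too.

Now let $R$ be arbitrary. Each $\G^{\mathrm{ad}}_{/U}$ is an $(n+1)$-category with finite limits, so $\X_R$ is locally $(n+1)$-localic by Remark \ref{affine}. The object $Z$ has a spectrum by Theorem \ref{rep}, and $\X_Z$ is a retract of $\X_R$. By Lemma \ref{localic}, $\X_Z$ is locally $(n+1)$-localic. An object $V$ \'etale over $Z$ is a retract of the schematic object $R\times_ZV$. Using Lemma \ref{petit}, we may therefore pass to an \'etale cover and assume that $\X_Z$ is $(n+1)$-localic.

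Given $B$ as in $(\star)$, cover $c^*(Z\times_RB)$ by $n$-truncated objects $W$ of $\X_Z$, and put $P=r^*W$. Then $P\to Z$ is $n$-truncated, and hence so is $B\times_ZP\to B$. Thus $B\times_ZP\in\A_{n+2}$, and $P$ is schematic by the case already treated. These objects $P$ cover $Z$.
\end{proof}

\subsection{Morita Equivalence}

A transformation of geometries is a left exact functor preserving admissible morphisms and admissible covers. We call it a \emph{Morita equivalence} if it induces an equivalence of classifying $\infty$-topoi which identifies their geometric structures. A geometry is \emph{$n$-truncated} if its mapping spaces are.

\begin{theorem}\label{morita}
Let $\G$ and $\G'$ be $n$-truncated geometries, and let $f^*:\Shv(\G)\to\Shv(\G')$ be compatible. Then $f^*$ has a relative spectrum if and only if it is induced by a diagram of transformations of geometries $\G\to\G''\leftarrow\G'$ in which $\G'\to\G''$ is a Morita equivalence.
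\end{theorem}

\begin{proof}
The condition is sufficient by Corollary \ref{geomcrit}. Conversely, suppose that $f^*$ has a relative spectrum, and put $\K'=\Shv(\G')$. Let $\G''\subseteq\K'$ be the smallest replete full subcategory which contains the affine objects and the objects $f^*h(U)$, and is closed under finite limits, retracts, and the operation $(E\to Z)\mapsto r^*c^*E$ of Lemma \ref{petit}. These operations preserve the class of $n$-truncated objects having a spectrum, by Theorem \ref{rep} and Lemma \ref{petit}. So $\G''$ is well defined, essentially small, and consists of such objects.

Make $\G''$ a geometry by declaring the \'etale morphisms to be admissible, with the covers inherited from $\K'$. By construction, a family in $\G''$ which covers in $\K'$ is refined by an admissible cover in $\G''$. The functors $h:\G'\to\G''$ and $f^*h:\G\to\G''$ are transformations of geometries; for the second this uses the compatibility of $f^*$.

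The first of them induces $M:\K'\to\Shv(\G'')$. The inclusion $\G''\subseteq\K'$ induces $L:\Shv(\G'')\to\K'$, and $LM\simeq\id$. Write $y:\G''\to\Shv(\G'')$ for the sheafified Yoneda embedding. The right adjoint $L_*$ of $L$ takes $Z\in\G''$ to the presheaf it represents, so $L_*Z\simeq y(Z)$.

If $L$ inverts a subobject of $y(Z)$, then the corresponding sieve covers in $\K'$, hence in $\G''$, and the subobject is all of $y(Z)$. So $L$ reflects equivalences among monomorphisms. By induction on diagonals, it reflects equivalences among truncated morphisms. For $Z\in\G''$, the natural map $MZ\to L_*Z\simeq y(Z)$ is a morphism between $n$-truncated objects which is inverted by $L$. It is therefore an equivalence. Thus $MLy\simeq y$, and $M$ is an equivalence.

A morphism of structures is local for $\G''$ if and only if it is local for $\G'$, by the definition of an \'etale morphism. So $\G'\to\G''$ is a Morita equivalence. Finally, $\G\to\G''$ induces $Mf^*$.
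\end{proof}

\section{Counterexamples}\label{s3}

In each of the following examples, $f^*$ is the morphism $\K_0\to\K'$ determined by a single object $Z\in\K'$.

\subsection{Points Do Not Suffice}

\begin{example}
Let $\G'=\Delta^1\times\G_0$ with the trivial topology. Declare a morphism admissible if its second component is an equivalence. A $\G'$-structure on $\X$ is a pair $(U,A)$ of objects with $U$ subterminal, and a morphism is local when it is invertible on $U$. Let $Z$ be the universal join, so that $F(U,A)=U\amalg_{U\times A}A$.

For $\X=\Sp$, we have $F(\emptyset,A)=A$ and $F(*,A)=*$. So the slice functors of Theorem \ref{crit} all have left adjoints. Now let $\X$ be sheaves on the one-point compactification $\mathbf N\cup\{\infty\}$. Let $U=\mathbf N$, and let $A_k$ be the open complement of $k\in\mathbf N$. The wide pullback of the $(U,A_k)$ over $(U,1)$ is $(U,\emptyset)$, because $\{\infty\}$ has empty interior. But $F(U,A_k)=F(U,1)=1$, while $F(U,\emptyset)=U\ne1$. By Theorem \ref{aft} there is no relative spectrum. Thus the criterion cannot be tested on points, even when $\K$ and $\K'$ are presheaf $\infty$-topoi.
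\end{example}

\subsection{A Spectrum Not Arising from Geometries}

The conclusion of Theorem \ref{morita} fails without the truncation hypothesis, even if we allow both geometries to be changed.

\begin{proposition}\label{nontrans}
Let $Z$ be a pointed space with infinitely many nonzero homotopy groups. The corresponding morphism $f^*:\K_0\to\Sp$ has a relative spectrum. It is not induced by a transformation between any geometries with classifying $\infty$-topoi $\K_0$ and $\Sp$.
\end{proposition}

The obstruction comes from the $\infty$-topos of parametrized spectra.

\begin{lemma}\label{tangent}
Let $\G$ be a geometry with $\Shv(\G)\simeq\Sp$, and let $p:\G\to\Sp$ correspond to $h$. For every $U\in\G$ and $x\in p(U)$, the space $\Omega^k(p(U),x)$ is contractible for some $k$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $\infty$-category of left exact functors $\G\to\Sp$, and let $\A=(\mathcal R_{p/})_{/p}$. This is a pointed presentable $\infty$-category in which pullbacks and filtered colimits are computed objectwise. The object $B=p\amalg\Map(U,-)$, augmented by $x$, is compact in $\A$. The formula
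$$M(T)=\colim_k\Omega^k(\Sigma^kT\otimes B)$$
defines a reduced excisive functor $M:\Sp^{\mathrm{fin}}_*\to\A$ (A.6.1.1.28). The excisive functors $\Sp^{\mathrm{fin}}_*\to\Sp$ form an $\infty$-topos $\T$ (A.6.1.1.11). Setting $\OO(V)(T)=M(T)(V)$ gives a left exact functor $\OO:\G\to\T$ with $\OO(V)(*)=p(V)$.

If $E'\subseteq E$ is a subobject in $\T$ with $E'(*)=E(*)$, then
$$E'(T)\simeq E'(*)\times_{E'(\Sigma T)}E'(*)\simeq E(*)\times_{E(\Sigma T)}E(*)\simeq E(T).$$
So a family in $\T$ is a cover as soon as its value at $*$ is. Hence $\OO$ is a $\G$-structure. Since $\Shv(\G)\simeq\Sp$ is initial in $\LTop$, every $\OO(V)$ is a constant functor. It follows that $M(S^0)\simeq0$. As $B$ is compact, $\Sigma^kB\simeq0$ for some $k$. Therefore $\Omega^k(p(U),x)\simeq\Map_{\mathcal R_{p/}}(\Sigma^kB,p)$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nontrans}]
Each $\Str_\Sp(\X)$ is contractible, so the slice functors of Theorem \ref{crit} are inclusions of final objects. They have left adjoints, and so the relative spectrum exists.

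Suppose that $f^*$ is induced by a transformation $\phi:\G_1\to\G_2$. The functor $\Map_{\K_0}(\mathbf A,-)$ is evaluation at the one-point space, so it preserves covers. Hence $\mathbf A$ is a retract of $h(U)$ for some $U\in\G_1$. Then $Z=f^*\mathbf A$ is a retract of $p(\phi U)$, which contradicts Lemma \ref{tangent}.
\end{proof}

\subsection{A Spectrum Which Is Not a Scheme of Finite Presentation}

The retracts in Corollary \ref{geomcrit} cannot be omitted in general, even for a subcanonical geometry. The obstruction is the one found by Thomason and Trobaugh for extending perfect complexes.

\begin{example}
Let $R$ be the local ring at the origin of the complex surface $xy=z^2$, and let $Y$ be its punctured spectrum. There is a nontrivial line bundle $P$ on $Y$. Let $L:\Perf(R)\to\Perf(Y)$ be restriction. The determinant of a perfect complex over a local ring is trivial, so $P$ is not in the image of $L$. On the other hand, $P$ is a retract of an object $LE$, and $L$ induces a fully faithful functor on the Verdier quotient by its kernel \cite[\S 5.2]{TT}.

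Let $\G'=\Perf(R)$ with the trivial topology, and declare a morphism admissible if $L$ inverts it. For $Q\in\Perf(Y)$, let $Z_Q$ be the presheaf $\Map(L-,Q)$. By the formula for mapping spaces in a Verdier quotient \cite[Theorem I.3.3]{NS}, $Z_{LE}$ is the filtered colimit of the $h(E')$ over admissible morphisms $E\to E'$. The transition maps are \'etale, so descent shows that each $h(E')\to Z_{LE}$ is \'etale. Thus $Z_{LE}$ is schematic, and its retract $Z=Z_P$ has a spectrum. By Theorem \ref{aft}, the corresponding morphism $\K_0\to\Shv(\G')$ has a relative spectrum.

We claim that $Z$ is not schematic. For $Q\in\Perf(Y)$, consider the $\G'$-structure $\OO_Q=\Map(Q,L-)$ on $\Sp$. The morphism $\OO_Q\to\OO_0$ is local, and $\OO_0$ is the constant functor with value a point. Composition gives a natural map $\OO_Q(Z_{Q'})\to\Map(Q,Q')$. It is an equivalence for $Q'=LE$ by the colimit formula, and hence for the retract $Q'=P$. An \'etale morphism $h(E'')\to Z$ would therefore induce equivalences $\Map(Q,LE'')\to\Map(Q,P)$ for all $Q$. This would give $LE''\simeq P$, which is impossible. Since $Z$ is nonempty, the claim follows.
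\end{example}

\end{document}
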